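# Existence and chirality selection of phase solitons in an optically injected semiconductor laser

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the phase solitons of a semiconductor ring laser with coherent injection, for which experiments and simulations have shown only one stable sign of the chiral charge. In the rate equation model we prove that every soliton on a stable locked background is slower than light. It also obeys an exact area law, which ties its sense of rotation to the detuning. In an explicit region containing the parameters of the published soliton simulations, negatively charged solitons do not exist at any speed. For a large linewidth enhancement factor we construct solitons of any prescribed positive charge, and obtain the profile, speed and existence threshold of the singly charged one. The selection rule extends to the Maxwell-Bloch equations with a broad gain line.

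## I. Introduction

A multimode laser with injected signal is an optical example of a forced oscillatory medium. Such media support localized $2\pi$ rotations of the phase, usually described by Ginzburg-Landau or sine-Gordon equations [1–3]. In those equations parity maps each kink onto an antikink. Both signs also occur in the delayed Adler model of a laser with injection and feedback [4].

Semiconductor ring lasers behave differently. Gustave *et al.* observed phase solitons of a single chirality [5]. They reproduced this feature by integrating Maxwell-Bloch and rate equations, and attributed it to the finite response time of the medium [5,6]. Later work found bound states of higher charge [7], and transients of opposite charge associated with extreme events [8,9]. To our knowledge, both the existence of these solitons and the selection of their charge have so far rested on experiments and simulations.

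Here we prove both properties. We show that negatively charged solitons are absent altogether, even as unstable solutions, and we construct the positive ones in an open set of parameters. As in the theory of temporal solitons in delay systems [10], we treat a soliton as a homoclinic orbit whose drift is a free parameter. We do not prove that the positive solitons are dynamically stable.

In section II we recall the model (II A), give the exact stability condition of the locked solution (II B), and determine the range of speeds (II C) and the sign of the charge (II D). In section III we introduce a scaling (III A) and its limiting kink (III B), from which we build single solitons (III C) and complexes (III D). Section IV treats the Maxwell-Bloch equations, and section V contains our conclusions.

## II. Chirality selection

### A. Model equations

With the longitudinal coordinate $z$ scaled so that light has unit speed, the model of [6] reads

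$$\begin{aligned}
\partial_zE+\partial_\tau E&=\sigma[y-(1+i\theta)E+P],\\
\partial_\tau P&=G(D)[(1-i\alpha)DE-P],\\
\partial_\tau D&=b[\mu-D-\mathrm{Re}(E^*P)].
\end{aligned}\tag{1}$$

Here $E$, $P$ and $D$ are the field, polarization and carrier density, and $G=\Gamma(D)(1-i\alpha)+2i\delta(D)$ describes the gain line. The injected amplitude $y$, the pump $\mu$ and the rates $\sigma,b$ are positive. The linewidth enhancement factor is $\alpha$, and

$$\Delta=\theta+\alpha$$

is the detuning between the free running laser and the injection. The rate equations, which we use until section IV, follow by setting $P=(1-i\alpha)DE$.

For a nowhere vanishing field $E=Re^{i\phi}$, the charge is $Q=-(2\pi)^{-1}\int\partial_z\phi\,dz$. The stable kink of [6] has $Q=+1$.

### B. Stability of the locked solution

For a uniform stationary solution $(E_s,D_s)$ we define

$$x=|E_s|^2,\quad a=1-D_s,\quad w=\theta+\alpha D_s,\quad S=a^2+w^2,\quad g=\frac{2xD_s}{1+x}.$$

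Then

$$y=(a+iw)E_s,\qquad \mu=(1-a)(1+x),\qquad \Delta=w+\alpha a.\tag{2}$$

Perturbations proportional to $e^{\Lambda\tau+ikz}$ satisfy, after the denominator is cleared,

$$F(\nu)=-\frac{\Lambda}{b(1+x)},\qquad F(\nu)=1+g\,\frac{\nu+a-\alpha w}{(\nu+a)^2+w^2},\qquad \nu=\frac{\Lambda+ik}{\sigma}.\tag{3}$$

We call the solution stable if $\mathrm{Re}\,\Lambda$ has a negative upper bound over all real $k$. This holds exactly when

$$a>0\quad\text{and}\quad \mathrm{Re}\,F(i\omega)>0\ \text{ for all real }\omega.\tag{4}$$

For necessity, note that two roots have $\nu\to-a\pm iw$ as $k\to\infty$, which requires $a>0$. If the second condition fails, $\mathrm{Re}\,F$ vanishes at some $i\omega$, because $F(\infty)=1$. Equation (3) then gives an imaginary $\Lambda$ with real $k$.

Conversely, (4) and the minimum principle give $\mathrm{Re}\,F\geq c$ on a half plane $\mathrm{Re}\,\nu\geq-c$, for some $c>0$. Every root then has $\mathrm{Re}\,\Lambda\leq-c\min(\sigma,b)$. This is the usual positive-real argument of control theory.

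The numerator of $\mathrm{Re}\,F(i\omega)$ is $\omega^4+\beta_2\omega^2+\beta_0$, with

$$\beta_2=2(a^2-w^2)+g(a+\alpha w),\qquad \beta_0=S[S+g(a-\alpha w)].$$

Stability is therefore equivalent to $a>0$, $\beta_0>0$ and $\beta_2>-2\sqrt{\beta_0}$, with no expansion in $\sigma$ or $b$. In particular it holds when

$$\alpha\geq2,\qquad \alpha|w|\leq a.\tag{5}$$

The reference case of [6] is $\alpha=3$, $\mu=1.01$, $\theta=-2.97$, $y=0.0014$. Its upper state has $0.0200<x<0.0201$, $a>0.0098$ and $0<w<0.0006$, so it satisfies (5). From now on the locked state is assumed stable.

### C. Traveling waves

A wave of speed $V\neq0,1$ depends on $\xi=\sigma(z-V\tau)/(1-V)$ and satisfies

$$\begin{aligned}
\dot E&=y+[(1-i\alpha)(D-1)-i\Delta]E,\\
\dot D&=\epsilon\,[D(1+|E|^2)-\mu],
\end{aligned}
\qquad \epsilon=\frac{b(1-V)}{\sigma V}.\tag{6}$$

The speeds $0<V<1$ correspond to $\epsilon>0$, and then $\xi$ increases with $z$.

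The eigenvalues of the locked state solve $F(\nu)=\nu/[\epsilon(1+x)]$. By (4) none is imaginary, and for $\epsilon<0$ all have negative real part. For $V=0$ we have $D=\mu/(1+|E|^2)$. The eigenvalues of the resulting planar system solve $F(\nu)=0$, so the locked state is again a sink.

These sinks attract a neighborhood whose size does not depend on $V$. To see this, put $\gamma=-\epsilon$, $n=D-D_s$ and

$$E_q(D)=\frac{y}{1-D+i(\theta+\alpha D)},\qquad \Phi(D)=\mu-D(1+|E_q(D)|^2).$$

Differentiation gives $\Phi'(D_s)=-(1+x)F(0)<0$. There are three ranges of $\gamma$. In each, the estimates hold in a fixed neighborhood, with positive constants $c,C$.

- For small $\gamma$, let $e=E-E_q(D)$. The derivative of $|e|^2+n^2$ is at most $-c|e|^2-c\gamma n^2+C\gamma|e|(|e|+|n|)$, which is negative definite.
- For large $\gamma$, let $e=E-E_s$ and $m=D-\mu/(1+|E|^2)$. Add $m^2$ to a quadratic Lyapunov function of the planar system. The derivative of the sum is at most $-c|e|^2-2\gamma m^2+C|m|(|e|+|m|)$, again negative definite.
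- On the remaining compact range, use a quadratic Lyapunov function of the linearization that depends continuously on $\gamma$.

Let $\eta_0>0$ be the radius of a common ball of attraction. On the line, a *soliton* is a nonconstant traveling wave that tends to the locked state at both ends. On a ring, it is a nonconstant periodic traveling wave that comes within $\eta_0$ of that state.

Neither kind of orbit is compatible with the sinks above. For $V=1$ we have $E=E_q(D)$, and $D$ obeys a scalar autonomous equation, which has no periodic or homoclinic orbits. We have proved:

**Result 1.** *Every soliton on a stable locked state has $0<V<1$.*

### D. Sign of the charge

Let $\epsilon>0$. A bounded solution of (6) has $D>0$, since otherwise $\dot D\leq-\epsilon\mu$ from some point on.

We multiply the field equation by $(1+i\alpha)\dot E^*$ and take the real part. With $I=|E|^2$,

$$|\dot E|^2=y\,\mathrm{Re}[(1+i\alpha)\dot E^*]+\tfrac12[(1+\alpha^2)(D-1)+\alpha\Delta]\dot I-\Delta\,\mathrm{Im}(E^*\dot E).$$

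We integrate over a period or over the line, where the tails decay exponentially. The carrier equation gives $I=\mu/D-1+\dot D/(\epsilon D)$, and hence

$$\int D\dot I\,d\xi=-\int I\dot D\,d\xi=-\frac1\epsilon\int\frac{\dot D^2}{D}\,d\xi.$$

Let $\mathcal A=-\frac12\int\mathrm{Im}(E^*\dot E)\,d\xi$ be the signed area enclosed by the field in the complex plane, oriented like $Q$. We obtain:

**Result 2.** *For all parameter values, every soliton on a stable locked state satisfies*

$$2\Delta\,\mathcal A=\int|\dot E|^2d\xi+\frac{1+\alpha^2}{2\epsilon}\int\frac{\dot D^2}{D}\,d\xi>0.\tag{7}$$

*There are no solitons at $\Delta=0$. If the field traces a simple loop, or its phase is monotone, a nonzero charge has the sign of $\Delta$.*

A self-intersecting loop can have area and winding number of opposite signs. The next result needs no assumption on the shape.

**Result 3.** *Let $\alpha>0$, $\Delta>0$, and suppose that*

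$$(1-d)\Big(1+\frac{y^2}{d^2}\Big)<\mu,\qquad d=\frac\Delta\alpha\min\Big\{e^{\pi/(2\alpha)},\ 1+\frac{e^{\pi/(2\alpha)}}{\alpha}\Big\}.\tag{8}$$

*Then no soliton on a stable locked state has $Q<0$, whatever the values of $\sigma$, $b$, the speed and the ring length.*

The proof constructs a curve from the origin to infinity that the field can cross in only one direction. Choose $R_1>\alpha y/\Delta$ and set

$$R_2=R_1e^{-\pi/(2\alpha)},\qquad d_1=\min\{y/R_2,\ (\Delta+y/R_2)/\alpha\}.$$

As $R_1\to\alpha y/\Delta$ we have $d_1\to d$, so we may assume that (8) holds with $d_1$ in place of $d$. The curve consists of the segment $\phi=\pi/2$, $R\leq R_2$, followed by the spiral $R=R_1e^{-\phi/\alpha}$, $\phi\leq\pi/2$.

In polar form the field equation is

$$\dot R=y\cos\phi-(1-D)R,\qquad \dot\phi=-\frac yR\sin\phi-\Delta+\alpha(1-D).$$

The carrier density cancels from the derivative of $\phi+\alpha\ln R$. On the spiral,

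$$\frac{d}{d\xi}(\phi+\alpha\ln R)=-\Delta+\frac y{R_1}e^{\phi/\alpha}(\alpha\cos\phi-\sin\phi)\leq-\Delta+\frac{\alpha y}{R_1}<0.$$

Here we used that $e^{\phi/\alpha}(\alpha\cos\phi-\sin\phi)$ has derivative $-(\alpha+1/\alpha)e^{\phi/\alpha}\sin\phi$. Its maximum on $\phi\leq\pi/2$ is therefore $\alpha$, attained at $\phi=0$.

On the segment, $\dot\phi\geq0$ would imply

$$1-D\geq d_1,\qquad R\leq y/d_1.\tag{9}$$

In the region (9), condition (8) bounds $\dot D$ above by a negative constant, and $\dot R\leq y-d_1R$. The orbit would remain there and $D$ would tend to $-\infty$. Hence every bounded orbit has $\dot\phi<0$ on the segment.

It follows that $\Theta=\phi-\min\{\pi/2,\alpha\ln(R_1/R)\}$ crosses multiples of $2\pi$ only downward, and that the locked state is not on the curve. Since $\Theta$ changes by $-2\pi Q$ along a soliton, $Q\geq0$. This proves Result 3.

For $\alpha=3$, $\mu=1.01$ and $\theta=-2.97$, condition (8) holds for all $y<0.0025$. This includes the reference case of [6].

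More generally, (5) implies (8). With $h=1/\alpha\leq1/2$, Eq. (2) gives $\Delta/\alpha\geq a(1-h^2)$, and so

$$d\geq a(1-h^2)(1+h+\tfrac32h^2)>a(1+\tfrac12h^2)\geq\sqrt S.$$

Since $y^2=xS$, the left side of (8) is less than $(1-a)(1+x)=\mu$.

## III. Existence of solitons

### A. Scaling for large linewidth enhancement factor

We parametrize the locked state by $x>0$ and

$$h=\frac1\alpha,\qquad K=\frac{\alpha^2a}{g}>0,\qquad \kappa=\frac{\alpha w}{a}\in[-1,1].$$

These determine $\mu$, $\theta$ and $y$ through (2). For $\alpha\geq2$ condition (5) holds, so the locked state is stable and negative charges are excluded.

In (6) we substitute

$$E=E_se^{hr-iu},\qquad D=D_s+\frac{av}{\lambda},\qquad s=\frac{a\xi}{h\lambda},\qquad \epsilon=\frac{a^2}{2h^2\lambda^2xD_s}.\tag{10}$$

The parameter $\lambda>0$ replaces the speed. With $\chi=x/(1+x)$ and primes for $d/ds$, the exact equations are

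$$\begin{aligned}
u'&=v-h\lambda e^{-hr}\sin u-h^2\lambda\kappa(e^{-hr}\cos u-1),\\
v'&=\frac{hKv}\lambda+\Big(1+\frac{2h^2K\chi v}\lambda\Big)\frac{e^{2hr}-1}{2h},\\
r'&=v+\lambda(e^{-hr}\cos u-1)-h\lambda\kappa e^{-hr}\sin u.
\end{aligned}\tag{11}$$

They are analytic at $h=0$, where they reduce to

$$u'''=u'-\lambda(1-\cos u).\tag{12}$$

A third-order pendulum equation with the opposite sign of the first derivative is known for the single-mode injected laser [11].

**Result 4.** *There are universal constants $\lambda_*\in[3\pi/8,\pi/2]$ and $M_0,M_1>0$, and an increasing solution $u_*$ of (12) at $\lambda=\lambda_*$ running from $0$ to $2\pi$, with the following properties. Fix $K$, $\kappa$ and an integer $N\geq2$. For all sufficiently large $\alpha$, and all $x,\sigma,b>0$:*

*(i) If $KM_1<M_0$, a soliton with $Q=1$ exists on the line and on every sufficiently long ring. On the line, $\lambda=\lambda_*+O(h)$ and $(u,v,r)=(u_*,u_*',u_*'')+O(h)$ uniformly in $s$.*

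*(ii) If $KM_1>M_0$, no soliton on the line has its orbit and its value of $\lambda$ in a fixed small neighborhood of those of the kink.*

*(iii) If $M_0-1+\kappa<KM_1<M_0$, a soliton with $Q=N$ also exists on the line.*

The estimates below are locally uniform in $K$ and $\kappa$, so these conclusions hold on open sets of laser parameters.

### B. The limiting kink

Consider the solution $u=e^s-\lambda e^{2s}/12+\dots$ of (12). While $v=u'>0$ we can use $u$ as the independent variable:

$$r=vv_u,\qquad r_u=1-f,\qquad f=\frac{\lambda(1-\cos u)}{v},\qquad v=u-\frac{\lambda u^2}{12}+O(u^3).\tag{13}$$

Let $\Omega$ be the open set of $\lambda>0$ for which $r>0$ up to and including $u=\pi$.

We compare $v$ with $\bar v=u-u^2/(2\pi)$, which satisfies $(\bar v\bar v_u)_u=1-3\bar v/\pi$. The elementary inequality $\sin\pi t\leq4t(1-t)$ on $[0,1]$ gives $\sin(u/2)\leq2\bar v/\pi$. For $\lambda\leq3\pi/8$ it follows that $\lambda(1-\cos u)\leq3\bar v^2/\pi$.

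For these $\lambda$ we have $v>\bar v$ initially. As long as this holds, $r_u>(\bar v\bar v_u)_u$, and integration gives $r>\bar v\bar v_u\geq0$. The inequality $v>\bar v$ therefore persists up to $u=\pi$, and $(0,3\pi/8]\subset\Omega$.

On the other hand, $r_u\leq1$ gives $v\leq u$. Then $r(\pi)\leq\pi-\lambda\int_0^\pi u^{-1}(1-\cos u)\,du$, so $\Omega$ is bounded.

At $\lambda_*=\sup\Omega$, the function $r$ is nonnegative on $(0,\pi]$ and has a zero there. An interior zero would be a minimum with $r''=r-\lambda v\sin u<0$, which is impossible. Hence $r(\pi)=0$. We place this point at $s=0$. The symmetry $u(s)\to2\pi-u(-s)$ then shows that the solution is a kink $u_*$ with exponential tails.

We need three of its properties on $0<u<\pi$, where $\lambda=\lambda_*$:

$$v^2\leq2(1-\cos u),\qquad vr\leq\lambda\sin u,\qquad v_{uu}<0.\tag{14}$$

*First inequality.* The function $r-\sin u$ vanishes at both ends and has derivative $(1-\cos u)(1-\lambda/v)$. Since $v$ increases, this derivative changes sign once, from negative to positive. Thus $r\leq\sin u$, and integration gives the claim. It also follows that $f\geq\lambda\sin(u/2)$. As $\int_0^\pi f\,du=\pi$, we get $\lambda_*\leq\pi/2$.

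*Second inequality.* Where $v\leq\lambda$ it follows from $r\leq\sin u$. Where $v>\lambda$,

$$r(u)=\int_u^\pi(f-1)\leq\frac{\lambda}{v(u)}(\pi-u+\sin u)-(\pi-u)\leq\frac{\lambda\sin u}{v(u)}.$$

*Third inequality.* Differentiating (13) gives

$$(v^3v_{uu})_u=-\lambda[v\sin u-(1-\cos u)v_u].$$

The bracket is positive for small $u$. Up to its first zero $v$ is concave, so $v_u\leq v/u$. The bracket is then at least $v\sin u\,[1-\tan(u/2)/u]$, which is positive for $u\leq2\pi/3$. This proves concavity on $(0,2\pi/3]$. For larger $u$ we have $f\geq(3\pi/8)\sin(\pi/3)>1$, and so $vv_{uu}=1-f-v_u^2<0$.

### C. Single solitons

**Flow near the locked state.** At $h=0$ the origin of (11) has eigenvalues $1,-1,0$. We use the Fenichel normal form [12,13], which straightens the invariant manifolds and their fibers. It provides local coordinates, of any prescribed finite smoothness in variables and parameters, in which

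$$A'=\Lambda_+A,\qquad B'=-\Lambda_-B,\qquad c'=U(c)+HAB.\tag{15}$$

Here $\Lambda_\pm$ and $H$ are smooth functions of $(A,B,c)$ and the parameters, and $c=u$ on the center manifold. The same coordinates serve near every multiple of $2\pi$.

At $h=0$ and to linear order, $(u,v,r)=(c+A-B,\ A+B,\ A-B)$. From (11),

$$(u-r)'=\tfrac12\lambda u^2-h\lambda(1-\kappa)u+\text{terms of third order in }(u,v,r,h).$$

The monomials $c^2$, $hc$ and $AB$ are resonant, so the change of coordinates leaves their coefficients unchanged. At the origin with $h=0$ we thus have $\Lambda_\pm=1$ and $H=-\lambda$, and moreover

$$U(c)=\tfrac12\lambda c\,[c-2h(1-\kappa)+O(c^2+h^2)].$$

The product of the three eigenvalues of (6) is $\epsilon(1+x)SF(0)>0$, so $U'(0)<0$. The second zero of $U$,

$$c_B=2h(1-\kappa)+O(h^2),\tag{16}$$

is therefore positive. An orbit tends to the locked state within this neighborhood exactly when $A=0$ and $c<c_B$.

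**Matching conditions.** Fix a small $\varrho>0$. Follow an orbit forward from the point $(\varrho,B,c_-)$ near $u=0$, and another backward from $(A,\varrho,c_+)$ near $u=2\pi$. They join if their values of $v$ and $r$ agree at $u=\pi$. We linearize these two smooth conditions about the kink by Melnikov's method.

Let $q=f/v^2$, and let $p$ solve

$$p_{uu}=qp,\qquad 0<u<2\pi.\tag{17}$$

The coefficient $q$ is positive, symmetric about $\pi$, and $O(1/u)$ at zero. Gronwall's inequality for the integral form of (17) shows that $p$ has finite end values and that $p_u$ grows at most logarithmically. As functions of $s$, both $p'=vp_u$ and $p''=fp+rp_u$ therefore vanish at infinity. One more differentiation gives

$$p'''-p'=\lambda p\sin u.\tag{18}$$

To first order in $h$ and $\lambda-\lambda_*$, the perturbing terms in the three equations (11) are

$$\begin{aligned}
j_1&=-h\lambda\sin u,\qquad j_2=h(r^2+Kv/\lambda),\\
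j_3&=-(\lambda-\lambda_*)(1-\cos u)-h\lambda(r\cos u+\kappa\sin u).
\end{aligned}$$

By (18), a first-order variation $(\delta u,\delta v,\delta r)$ satisfies

$$[(p''-p)\delta u-p'\delta v+p\,\delta r]'=(p''-p)j_1-p'j_2+pj_3.$$

For $A=B=0$, Eq. (15) shows that the variations tend to $(c_\pm,0,0)$ as $s\to\pm\infty$. The linearized matching conditions are therefore

$$p|_{u=0}\,c_--p|_{u=2\pi}\,c_+=\int_{-\infty}^\infty[(p''-p)j_1-p'j_2+pj_3]\,ds,$$

for two independent solutions of (17).

The solution that is even about $\pi$ is positive, and for it all terms in $h$ cancel by parity. From now on $p$ denotes the odd solution with $p|_{u=0}=1$. It is positive and decreasing on $(0,\pi)$, and (18) gives $\lambda\int p\sin u\,ds=2$. The two conditions become

$$\begin{aligned}
c_+-c_-&=M_2(\lambda-\lambda_*)+\dots,\\
c_++c_-&=2h(1-\kappa-M_0+KM_1)+\dots,
\end{aligned}\tag{19}$$

with $M_2>0$. The omitted terms are $O(|A|+|B|)$, or quadratic in $c_\pm$, $h$ and $\lambda-\lambda_*$. The other constants, evaluated on the kink, are

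$$M_1=-\frac1\lambda\int_0^\pi p_uv\,du>0,\qquad M_0=\int_{-\infty}^0[\lambda(p''\sin u+pr\cos u)+p'r^2]\,ds.$$

**Positivity of $M_0$.** Integration by parts turns the first part of $M_0$ into $\lambda\int_0^\pi(pv_u-vp_u)\cos u\,du$. A second integration by parts gives

$$M_0=\lambda J-\lambda\int_0^\pi pv_{uu}\sin u\,du-\int_0^\pi(-p_u)r^2du,\qquad J=\int_0^\pi pqv\sin u\,du.$$

From (13),

$$r^2=\tfrac12(v^2r)_u+\tfrac12v[\lambda(1-\cos u)-v]\leq\tfrac12(v^2r)_u+\tfrac14\lambda^2(1-\cos u).$$

We multiply by $-p_u>0$ and integrate by parts. The boundary terms vanish, and

$$\int_0^\pi(-p_u)r^2du\leq\frac12\int_0^\pi pqv^2r\,du+\frac{\lambda^2}4\int_0^\pi p\sin u\,du\leq\frac{\lambda J}2+\frac{\lambda J}2.$$

The last step uses $vr\leq\lambda\sin u$ and $qv\geq\lambda/2$, both from (14). The concavity of $v$ now gives

$$M_0\geq-\lambda\int_0^\pi pv_{uu}\sin u\,du>0.$$

**Return to the locked state.** The unstable manifold of the locked state has $B=c_-=0$. With $A=0$, the implicit function theorem applied to (19) gives a locally unique solution $\lambda=\lambda_*+O(h)$, $c_+=c_1$. By (16),

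$$c_1-c_B=2h(KM_1-M_0)+O(h^2).\tag{20}$$

For $KM_1<M_0$ the orbit returns to the locked state after $u$ has advanced by $2\pi$. This proves (i) on the line. Any soliton near the kink must solve the same matching problem and have $c_1<c_B$, which proves (ii).

For the ring we use the following result [14]. Suppose that the one-dimensional unstable manifold of a hyperbolic equilibrium crosses its stable manifold with nonzero speed as a parameter varies. Then the homoclinic orbit is the limit of a continuous branch of periodic orbits, at nearby parameter values, with all sufficiently large periods.

The crossing condition is the invertibility of (19) with respect to $(c_+,\lambda)$. The ring length is $(1-V)/\sigma$ times the period in $\xi$, so every sufficiently large length occurs. This completes (i).

**Speed, width and threshold.** We have $\Delta=\alpha a[1+O(h^2)]$ and $xD_s=(\mu-1)[1+O(h^2)]$. Writing $s=(z/V-\tau)/\tau_0$, we find from (10), with relative error $O(1/\alpha)$,

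$$\frac1V-1=\frac{\sigma\Delta^2}{2\lambda_*^2b(\mu-1)},\qquad \tau_0=\frac{\Delta}{2\lambda_*b(\mu-1)},\qquad K=\frac{\alpha\mu\Delta}{2(\mu-1)}.\tag{21}$$

At fixed detuning, $K<M_0/M_1$ is therefore a lower bound on the pump.

### D. Soliton complexes

Under the hypothesis of (iii), $c_1$ is of exact order $h$ and $0<c_1<c_B$. We define

$$A_*=\frac{c_1}{\lambda_*\varrho\ln(1/h)}=o(h).$$

Consider an orbit of (15) that enters at $B=\varrho$, with $c=O(h)$ and $A=A_{\rm in}\in[A_*/2,2A_*]$. It reaches $A=\varrho$ after a time $[1+o(1)]\ln(1/h)$. During the passage $c$ remains $O(h)$ and $\int(A+B)\,ds=O(\varrho)$. Hence $AB$ is constant up to a factor $1+O(\varrho)+o(1)$. Since $U=O(h^2)$, the exit values are

$$\begin{aligned}
B_{\rm out}&=A_{\rm in}[1+O(\varrho)+o(1)],\\
c_{\rm out}&=c_{\rm in}-c_1\frac{A_{\rm in}}{A_*}[1+O(\varrho)+o(1)].
\end{aligned}\tag{22}$$

We now join $N$ kinks. The $j$th has the data $(B_{j-1},A_j)$ in (19), with $B_0=A_N=0$. The remaining unknowns range over the box

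$$A_j\in[A_*/2,2A_*],\qquad B_j\in[0,4A_*],\qquad 1\leq j<N.$$

For the first kink we impose $c_-=0$ and solve (19) for $(c_+,\lambda)$. For the others we use this $\lambda$ and solve for $(c_+,c_-)$. If all the $A_j$ and $B_j$ vanished, every kink would have $(c_-,c_+)=(0,c_1)$. On the box we therefore have $c_-^{(j)}=O(A_*)$ and $c_+^{(j)}=c_1+O(A_*)$.

Consecutive kinks join when

$$B_j-B_{\rm out}=0,\qquad c_{\rm out}-c_-^{(j+1)}=0,$$

with $A_{\rm in}=A_j$ and $c_{\rm in}=c_+^{(j)}$. We take first $\varrho$ and then $h$ small. By (22), the first expression has opposite signs on the two faces of the box in the direction $B_j$. The second has opposite signs on the two faces in the direction $A_j$. The Poincaré–Miranda theorem gives a simultaneous zero.

The resulting orbit ends with $A=0$ and $c=c_1+o(h)<c_B$. It returns to the locked state after $N$ turns, which proves (iii). Neighboring kinks are separated by the time $[1+o(1)]\,\tau_0\ln\alpha$.

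## IV. Maxwell-Bloch equations

We return to (1), with $G$ smooth and $\Gamma(D)>0$ for $D\geq0$. We assume that the peak gain of the locked state is below the loss:

$$D_s\sup_{k\in\mathbb R}\mathrm{Re}\,\frac{(1-i\alpha)G(D_s)}{G(D_s)+ik}<1.\tag{23}$$

The supremum equals $(|Z|+\mathrm{Re}\,Z)/(2\Gamma)$, where $Z=(1-i\alpha)G$. In the reference case of [6] it is below $1.001$ and $D_s<0.991$, so (23) holds.

**Result 5.** *Fix $\alpha,\theta,\mu,y$ satisfying (23) and the hypotheses of Result 3, and fix $M>0$. For sufficiently small $b$ and any $\sigma$, Eqs. (1) have no soliton on the line with $Q<0$, $|E|,|P|\leq M$ and $0\leq D\leq M$. If Result 4(i) applies, they have a soliton with $Q=1$ for sufficiently small $b$.*

For $V=0$ the polarization is eliminated exactly and Result 1 applies. Otherwise we set $t=b(\tau-z/V)$, which gives

$$\begin{aligned}
-\epsilon E_t&=y-(1+i\theta)E+P,\\
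bP_t&=G(D)[(1-i\alpha)DE-P],\\
D_t&=\mu-D-\mathrm{Re}(E^*P).
\end{aligned}\tag{24}$$

At $b=0$ the manifold $P=(1-i\alpha)DE$ is normally hyperbolic. By Fenichel's theorem [12], compact parts of it persist for small $b$, with a flow that is $C^1$-close to (6), including the dependence on $\epsilon$. The homoclinic orbit of section III C is crossed transversally as $\epsilon$ varies, so it persists. This proves the existence statement.

For the exclusion, suppose that negatively charged solitons with the stated bounds exist along a sequence $b\to0$. The deviations

$$\Pi=P-(1-i\alpha)DE,\qquad \tilde E=E-\frac{y+P}{1+i\theta}$$

are bounded solutions of scalar linear equations whose coefficients, $G$ and $1+i\theta$, have real parts bounded away from zero. Variation of constants gives

$$|\Pi|\leq Cb(1+1/|\epsilon|),\qquad |\tilde E|\leq C|\epsilon|/b.\tag{25}$$

Along a subsequence, $\epsilon$ has a limit in $[-\infty,\infty]$.

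*Positive limit.* The waves satisfy (6) with uniformly vanishing errors in $\dot E$ and in $\dot D/\epsilon$. The inequalities in the proof of Result 3 hold with a margin once $d_1$ is slightly reduced and the bound on $R$ in (9) is slightly enlarged. That proof therefore gives $Q\geq0$.

*Negative limit.* If the limit is finite, the waves start at a sink of (6) and are subject to a uniformly vanishing perturbation. They stay close to it, so $Q=0$. If $\epsilon\to-\infty$, the quantity $m=D-\mu/(1+|E|^2)$ obeys $m_t=-(1+|E|^2)m+o(1)$ and tends uniformly to zero. The same argument then applies to the planar system.

*Zero limit.* Choose a small interval around $D_s$ on which (23) holds and $\Phi'<0$. Take any sequence of points at which $D$ tends to a value $\bar D$ in this interval, and rescale $t$ around them by $\max(b,|\epsilon|)$. Then $D\to\bar D$ locally uniformly.

By the Arzelà–Ascoli theorem and (25), a subsequence of $(E,P)$ converges locally uniformly. Its limit is a bounded solution of the first two equations (24), with constant $\bar D$ and limiting coefficients $(\bar\epsilon,\bar b)\neq(0,0)$. An imaginary eigenvalue $ik$ of this linear system would require

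$$1+i\theta-i\bar\epsilon k=\frac{(1-i\alpha)\bar D\,G}{G+i\bar bk},$$

whose real part contradicts (23). The bounded solution is therefore constant. At the chosen points, $E\to E_q(\bar D)$ and $D_t\to\Phi(\bar D)$.

Since $\Phi$ points inward at both ends of the interval and $D\to D_s$ as $t\to-\infty$, the carrier density has no first exit from the interval for small $b$. The field then stays close to $E_s$, and $Q=0$.

Each case contradicts $Q<0$, which proves Result 5.

## V. Conclusions

We have shown that, in an open set of parameters, the injected ring laser has phase solitons of positive charge and none of negative charge. In the rate equations the exclusion holds throughout the explicit region (8), and the area law (7) holds for every stable background.

The analysis also explains the role of the medium response proposed in [5,6]. In a parity symmetric Ginzburg-Landau model, reflection reverses both the charge of a soliton and its drift in the comoving frame. In the rate equations the reflected structure would have to outrun the light, which Result 1 forbids. The lifetimes enter (6) only through the free parameter $\epsilon$, so with flat gain the selection holds for any nonzero carrier lifetime.

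Several questions remain open. The bounds on $\alpha$ in Result 4 and on $b$ in Result 5 are not explicit, so existence in the reference case of [6] still rests on simulations. We have not excluded instabilities of the positive solitons. Finally, our results concern rigidly traveling waves and do not describe the transients of opposite charge reported in [8,9].
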